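\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Dedukti}{\textsc{Dedukti}}
\newcommand{\Type}{\mathtt{TYPE}}
\newcommand{\Kind}{\mathtt{KIND}}
\newcommand{\wf}{\ \mathrm{wf}}
\newcommand{\red}{\hookrightarrow}
\newcommand{\dk}{\vdash_{\mathtt{DK}}}
\newcommand{\tr}[1]{\llbracket #1 \rrbracket}
\newcommand{\U}[1]{\mathsf{U}_{#1}}
\newcommand{\uu}[1]{\mathsf{u}_{#1}}
\newcommand{\El}[1]{\mathsf{El}_{#1}\,}
\newcommand{\Prod}{\mathsf{Prod}_{s_1,s_2}\,}
\newcommand{\abs}{\mathsf{abs}_{s_1,s_2}\,}
\newcommand{\app}{\mathsf{app}_{s_1,s_2}\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\;{#1}}

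\title{A short proof of computational adequacy\\ for Pure Type Systems in Dedukti}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the logical framework \Dedukti, the computations of an encoded system can be represented by rewriting. Felicissimo gave an encoding of functional Pure Type Systems that does this and is also adequate: the terms of the system are in bijection with the $\beta$-normal terms of the encoding. His proof rests on two sizeable developments, a reduction to the strong normalization of the simply-typed $\lambda$-calculus and the metatheory of the encoded systems. We prove the same theorem without either. Normal forms are obtained by a direct induction inside the framework, and the facts needed about the encoded system are obtained from the framework as well. Our only external inputs are the confluence of orthogonal rewriting and the standard structural properties of \Dedukti{} typing.
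\end{abstract}

\section{Introduction}

A logical framework lets a single checker verify proofs from many systems. What such a check establishes depends on how faithfully each system is encoded. For the Edinburgh Logical Framework (LF)~\cite{HHP} the accepted criterion is \emph{adequacy}, a bijection between the terms of the system and the normal terms of the corresponding type in the framework. \Dedukti~\cite{dedukti} adds rewrite rules to LF, so one may also ask an encoding to be \emph{computational}, meaning that reduction is represented by reduction.

Cousineau and Dowek~\cite{CD} gave a computational encoding of functional Pure Type Systems (PTSs), and proved it conservative assuming that it terminates. Dowek~\cite{Dowek} established termination for particular systems by building models, and Assaf~\cite{Assaf} removed the assumption by a reducibility argument. Felicissimo~\cite{Fel} then changed the encoding, giving abstraction and application their own constants, and proved the result both adequate and computational for every functional PTS, terminating or not. Recent work still refers to this approach for conservativity in the absence of termination~\cite{BV}, and we know of no other proof of the theorem.

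Much of that proof is preparation. To obtain $\beta$-normal forms, it stratifies all typed terms into objects, type families and kinds, using two further grammars to cope with rewriting. It then erases them into the simply-typed $\lambda$-calculus, shows that erasure preserves typing and infinite reductions, and invokes strong normalization of that calculus. Moreover, the source of the translation is an explicitly-typed variant of PTSs, called EPTSs. Their confluence, substitution lemma, subject reduction and uniqueness of sorts are all used in the soundness proof, and this metatheory had to be developed in a separate report.

\subsection*{Our contribution}

We prove the computational adequacy theorem of~\cite{Fel}, with the same encoding, hypotheses and conclusions (Theorem~\ref{adequacy}). The proof is simpler in three ways.

First, \emph{we normalize a type before looking at its shape}. A normal type is visibly built from atoms and products, and its nesting of products is the measure needed to normalize a redex annotated with it. This removes the stratification, the erasure and the appeal to another normalization theorem.

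Second, \emph{we assume no metatheory of EPTSs}. We state soundness without saying in advance which sort a type has. Wherever two sorts must agree, uniqueness of types in \Dedukti{} shows that they do. The only cost is to check that the two rewrite rules of the encoding preserve typing.

Third, \emph{we treat all term formers at once}. One table matches the EPTS rules with the declarations of the encoding. Soundness reads it from left to right, and conservativity from right to left. We state conservativity up to conversion, so its proof only takes \Dedukti{} derivations apart and never has to build one.

The encoding, the hidden conversion and the inverse translation are Felicissimo's, as are the two lemmas on computation (Lemmas~\ref{preservation} and~\ref{reflection}), which we reprove. Proving adequacy by induction on normal forms is the method of~\cite{HHP}. The induction in Lemma~\ref{hereditary} is the classical one of proof normalization~\cite{Prawitz,JM}, known in the LF literature as hereditary substitution~\cite{WCPW,HL}. There it serves to define a calculus of canonical forms, whereas we apply it to ordinary terms, typed modulo a rewrite system that need not terminate.

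\subsection*{Outline}

Section~\ref{sec:dk} recalls \Dedukti, and Section~\ref{sec:norm} proves the normalization result. Sections~\ref{sec:pts} and~\ref{sec:enc} present EPTSs and their encoding. Soundness is the subject of Section~\ref{sec:sound}, and conservativity and adequacy that of Section~\ref{sec:cons}.

\section{Dedukti}\label{sec:dk}

As in~\cite{Fel}, each constant $c$ has a fixed arity. Terms are given by
\[
t,v,S,T ::= x \mid c[\vec t\,] \mid \Type \mid \Kind \mid t\,v \mid \lambda x:S.t \mid \Pi x:S.T ,
\]
up to renaming of bound variables, which we always choose fresh. A \emph{theory} consists of declarations $c[\Theta]:T$, at most one for each constant, and of rewrite rules $c[\vec l\,]\red r$. We call the types in the context $\Theta$ the \emph{parameter types} of $c$, and $T$ its \emph{result type}. The relation $\red$ is the closure of $\beta$ and the rules under contexts and substitutions, and $\equiv$ is the conversion it generates. Throughout, \emph{normal} means $\beta$-normal, and a \emph{normal form} of $t$ is a normal $t'$ with $t\red_\beta^*t'$.

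Typing is defined in Figure~\ref{fig:dk}, where $\kappa$ ranges over $\Type$ and $\Kind$. The judgment $\Delta\dk\vec v:\Theta$ says that each $v_i$ has the $i$-th type of $\Theta$, instantiated with $v_1,\dots,v_{i-1}$.\footnote{The premise $\Delta\wf$ of \texttt{Cons} is left implicit in Figure~1 of~\cite{Fel}, and displayed later in its long version.}

\begin{figure}[ht]
\small
\begin{gather*}
\rl{\texttt{Empty}}{}{-\wf}\qquad
\rl{\texttt{Decl}}{\Delta\dk S:\Type\quad x\notin\Delta}{\Delta,x:S\wf}\qquad
\rl{\texttt{Sort}}{\Delta\wf}{\Delta\dk\Type:\Kind}\\[1ex]
\rl{\texttt{Var}}{\Delta\wf\quad x:S\in\Delta}{\Delta\dk x:S}\qquad
\rl{\texttt{Conv}}{\Delta\dk t:S\quad\Delta\dk T:\kappa\quad S\equiv T}{\Delta\dk t:T}\\[1ex]
\rl{\texttt{Cons}}{c[\Theta]:T\text{ declared}\quad\Theta\dk T:\kappa\quad\Delta\wf\quad\Delta\dk\vec v:\Theta}{\Delta\dk c[\vec v\,]:T\{\vec v\,\}}\\[1ex]
\rl{\texttt{Prod}}{\Delta\dk S:\Type\quad\Delta,x:S\dk T:\kappa}{\Delta\dk\Pi x:S.T:\kappa}\qquad
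\rl{\texttt{App}}{\Delta\dk t:\Pi x:S.T\quad\Delta\dk v:S}{\Delta\dk t\,v:T\{v/x\}}\\[1ex]
\rl{\texttt{Abs}}{\Delta\dk S:\Type\quad\Delta,x:S\dk T:\kappa\quad\Delta,x:S\dk t:T}{\Delta\dk\lambda x:S.t:\Pi x:S.T}
\end{gather*}
\caption{The typing rules of \Dedukti}\label{fig:dk}
\end{figure}

We use the following standard facts, none of which involves normalization. See~\cite{Blanqui} for constants with arities, and also~\cite{Saillard} and~\cite[Section~2]{dedukti}.

\begin{proposition}[Standard properties]\label{standard}
Suppose that $\red$ is confluent.
\begin{enumerate}
\item Injectivity: if $\Pi x:P.Q\equiv\Pi x:P'.Q'$, then $P\equiv P'$ and $Q\equiv Q'$.
\item Substitution: if $\Delta,x:S,\Delta'\dk t:T$ and $\Delta\dk v:S$, then $\Delta,\Delta'\{v/x\}\dk t\{v/x\}:T\{v/x\}$. Likewise, if $\Theta\dk t:T$, $\Delta\wf$ and $\Delta\dk\vec v:\Theta$, then $\Delta\dk t\{\vec v\,\}:T\{\vec v\,\}$.
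\item Validity: if $\Delta\dk t:T$, then $\Delta\wf$, and either $T=\Kind$ or $\Delta\dk T:\kappa$.
\item Inversion: if $\Delta\dk t:T$, then for some $T'\equiv T$ there is a derivation of $\Delta\dk t:T'$ whose last rule is not \texttt{Conv}.
\item Uniqueness: any two types of a term in a given context are convertible.
\item Subject reduction: $\red_\beta$ preserves typing. So does $\red$, provided that $\Delta\dk l\theta:T$ implies $\Delta\dk r\theta:T$ for every rule $l\red r$ and all $\Delta,\theta,T$.
\end{enumerate}
\end{proposition}

Inversion, injectivity and \texttt{Conv} give the following fact about redexes.
\begin{itemize}
\item[$(*)$] If $(\lambda x:S.b)\,v$ is typable in $\Delta$, then $\Delta\dk S:\Type$ and $\Delta\dk v:S$, and $b$ is typable in $\Delta,x:S$.
\end{itemize}

\section{Normalization of $\beta$ in Dedukti}\label{sec:norm}

Adequacy requires each typed term to have a normal form. In this section we construct one, for any theory of the following kind.

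\begin{definition}[Flat theory]
A declared constant is \emph{type-level} if its result type is $\Type$, and \emph{object-level} otherwise. An \emph{atom} is a term $c[\vec t\,]$ with $c$ type-level and $\vec t$ arbitrary. A theory is \emph{flat} if $\red$ is confluent, the result type of each object-level constant is an atom, and each rule headed by a type-level constant has an atom as its right-hand side.
\end{definition}

Fix a flat theory. Atoms, products, $\Type$ and $\Kind$ form four disjoint classes, each closed under reduction. By confluence, terms from different classes are never convertible. We call this fact \emph{separation}.

\begin{definition}[Depth]
Let $\D_0$ be the set of terms convertible to an atom. Let $\D_{n+1}$ consist of $\D_n$ and the terms convertible to some $\Pi x:P.Q$ with $P,Q\in\D_n$. Put $\D=\bigcup_n\D_n$. A \emph{$\D$-context} is a context whose types all lie in $\D$.
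\end{definition}

By induction on $n$, each $\D_n$ is closed under conversion and substitution. Separation gives $\Type\notin\D$, and together with injectivity it gives
\begin{equation}\label{descent}
\Pi x:P.Q\in\D_n\quad\Longrightarrow\quad n>0\ \text{ and }\ P,Q\in\D_{n-1}.
\end{equation}
We do not yet know that every type lies in $\D$, since a type may be an arbitrary redex. For normal types, however, this can be read off their shape.

\begin{lemma}[Normal terms]\label{shape}
If $t$ is normal and $\Delta\dk t:T$, then one of the following holds.
\begin{enumerate}
\item[(a)] $t=x\,t_1\dots t_k$ with $k\ge0$. If the type of $x$ in $\Delta$ lies in $\D_n$, then $k\le n$ and $T\in\D_{n-k}$.
\item[(b)] $t$ is an abstraction, and $T$ is convertible to a product.
\item[(c)] $t=c[\vec t\,]$ with $c$ object-level, and $T$ is convertible to an atom.
\item[(d)] $t$ is an atom, a product or $\Type$, and $T$ is convertible to $\Type$ or $\Kind$.
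\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $t$. Inversion settles every case except $t=t'\,v$, where it gives $t':\Pi y:P.Q$ and $T\equiv Q\{v/y\}$. As $t'$ is not an abstraction, separation leaves only case (a) for it. So $t$ is headed by a variable, and the bounds follow from those for $t'$ by~\eqref{descent}.
\end{proof}

\begin{corollary}[Normal types]\label{types}
If $\Delta$ is a $\D$-context, $S$ is normal and $\Delta\dk S:\Type$, then $S\in\D$.
\end{corollary}
\begin{proof}
By induction on $S$. Case (a) is excluded because $\Type\notin\D$. Cases (b) and (c), and $S=\Type$, are excluded by separation. So $S$ is an atom, or $S=\Pi x:P.Q$ with $\Delta\dk P:\Type$ and $\Delta,x:P\dk Q:\Type$. In the latter case, apply the induction hypothesis (IH) first to $P$ and then to $Q$.
\end{proof}

Next we show that a redex with normal components can be eliminated once its annotation is known to lie in $\D$.

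\begin{lemma}[Hereditary substitution]\label{hereditary}
Let $t$ and $v$ be normal, with $t$ typable in $\Delta,x:S,\Delta'$ and $\Delta\dk v:S$. If $S\in\D_n$, then $t\{v/x\}$ has a normal form.
\end{lemma}
\begin{proof}
By induction on $n$, with an inner induction on $t$. Write $t^\circ$ for $t\{v/x\}$. If $t$ is a variable or $\Type$, then $t^\circ$ is normal. If $t$ is an abstraction, a product or $c[\vec t\,]$, its immediate subterms are typable in $\Delta,x:S,\Delta'$ or an extension of it, and it suffices to normalize their instances by the inner IH.

Let $t=t_1\,t_2$, with $t_1:\Pi y:P.Q$ and $t_2:P$. The inner IH gives normal forms $w_1,w_2$ of $t_1^\circ,t_2^\circ$. By substitution and subject reduction, in the context $\Delta,(\Delta')^\circ$ the term $w_1\,w_2$ is typable and $w_2$ has type $P^\circ$. We are done unless $w_1=\lambda y:P'.b$.

By Lemma~\ref{shape}, $t$ is headed by a variable, hence so is $t_1$. This variable is $x$, since any other would stay at the head of every $\beta$-reduct of $t_1^\circ$. Lemma~\ref{shape}(a) thus gives $\Pi y:P.Q\in\D_n$, so $n>0$ and $P^\circ\in\D_{n-1}$ by~\eqref{descent}. By $(*)$, $w_2$ also has type $P'$, so $P'\in\D_{n-1}$ by uniqueness. The outer IH now gives a normal form of $b\{w_2/y\}$, which is a $\beta$-reduct of $t^\circ$.
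\end{proof}

\begin{theorem}[Normalization of $\beta$]\label{norm}
In a flat theory, every term $t$ typable in a $\D$-context $\Delta$ has a normal form.
\end{theorem}
\begin{proof}
By induction on $t$, using inversion and subject reduction for $\beta$. Variables and $\Type$ are normal, and in $c[\vec t\,]$ we normalize the arguments.

\textbf{Case $t=\lambda x:S.b$ or $t=\Pi x:S.b$.} By the IH, $S$ has a normal form. It lies in $\D$ by Corollary~\ref{types}, hence so does $S$. Thus $\Delta,x:S$ is a $\D$-context, and the IH applies to $b$.

\textbf{Case $t=t_1\,t_2$.} By the IH, $t\red_\beta^*w_1\,w_2$ with $w_1,w_2$ normal. This term is normal unless $w_1=\lambda x:S.b$. In that case $S\in\D$ by $(*)$ and Corollary~\ref{types}, so $b\{w_2/x\}$ has a normal form by Lemma~\ref{hereditary}.
\end{proof}

\section{Pure Type Systems}\label{sec:pts}

Fix a set of sorts $\mathcal S$ and relations $\mathcal A\subseteq\mathcal S^2$ and $\mathcal R\subseteq\mathcal S^3$. We assume them \emph{functional}: in each, the last component is determined by the others. A sort $s$ is a \emph{top sort} if no pair $(s,s')$ belongs to $\mathcal A$. The terms of the explicitly-typed PTS of~\cite{Fel} are
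\[
A,B,M,N::=x\mid s\mid\Pi_{s_1,s_2}(A,[x]B)\mid\lambda_{s_1,s_2}(A,[x]B,[x]M)\mid @_{s_1,s_2}(A,[x]B,M,N).
\]
Reduction is generated, for $(s_1,s_2,s_3)\in\mathcal R$, by
\[
@_{s_1,s_2}(A,[x]B,\lambda_{s_1,s_2}(A',[x]B',[x]M),N)\red M\{N/x\},
\]
and typing is defined in Figure~\ref{fig:epts}. The rules show that a derivation of $\Gamma\vdash M:A$ contains one of $\Gamma\wf$. We write $\Gamma\vdash A\ \mathit{type}$ when $\Gamma\wf$, and either $A$ is a top sort or $\Gamma\vdash A:s$ for some $s$.

\begin{figure}[ht]
\small
\begin{gather*}
\rl{\textsc{Empty}}{}{-\wf}\qquad
\rl{\textsc{Decl}}{\Gamma\vdash A:s\quad x\notin\Gamma}{\Gamma,x:A\wf}\qquad
\rl{\textsc{Var}}{\Gamma\wf\quad x:A\in\Gamma}{\Gamma\vdash x:A}\qquad
\rl{\textsc{Sort}}{\Gamma\wf}{\Gamma\vdash s_1:s_2}\\[1ex]
\rl{\textsc{Conv}}{\Gamma\vdash M:B\quad\Gamma\vdash A:s\quad B\equiv A}{\Gamma\vdash M:A}\qquad
\rl{\textsc{Prod}}{\Gamma\vdash A:s_1\quad\Gamma,x:A\vdash B:s_2}{\Gamma\vdash\Pi_{s_1,s_2}(A,[x]B):s_3}\\[1ex]
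\rl{\textsc{Abs}}{\Gamma\vdash A:s_1\quad\Gamma,x:A\vdash B:s_2\quad\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda_{s_1,s_2}(A,[x]B,[x]M):\Pi_{s_1,s_2}(A,[x]B)}\\[1ex]
\rl{\textsc{App}}{\Gamma\vdash A:s_1\quad\Gamma,x:A\vdash B:s_2\quad\Gamma\vdash M:\Pi_{s_1,s_2}(A,[x]B)\quad\Gamma\vdash N:A}{\Gamma\vdash @_{s_1,s_2}(A,[x]B,M,N):B\{N/x\}}
\end{gather*}
\caption{The typing rules of an EPTS. \textsc{Sort} requires $(s_1,s_2)\in\mathcal A$, and \textsc{Prod}, \textsc{Abs} and \textsc{App} require $(s_1,s_2,s_3)\in\mathcal R$.}\label{fig:epts}
\end{figure}

\section{Encoding EPTSs in Dedukti}\label{sec:enc}

We recall the theory of~\cite{Fel}, dropping the brackets around the arguments of constants. For $s\in\mathcal S$ and $(s_1,s_2)\in\mathcal A$ it contains
\[
\U s:\Type,\qquad\El s[a:\U s]:\Type,\qquad\uu{s_1}:\U{s_2},\qquad\El{s_2}\uu{s_1}\red\U{s_1}.
\]
For $(s_1,s_2,s_3)\in\mathcal R$, with $\Theta$ standing for $a:\U{s_1},\ b:\Pi x:\El{s_1}a.\,\U{s_2}$, it contains
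\begin{align*}
&\Prod[\Theta]:\U{s_3},\\
&\abs[\Theta,\ f:\Pi x:\El{s_1}a.\,\El{s_2}(b\,x)]:\El{s_3}(\Prod a\,b),\\
&\app[\Theta,\ m:\El{s_3}(\Prod a\,b),\ v:\El{s_1}a]:\El{s_2}(b\,v),\\
&\app a\,b\,(\abs a'\,b'\,f)\,v\red f\,v .
\end{align*}
By functionality, no constant is declared twice. Each declaration satisfies the premise $\Theta\dk T:\kappa$ of \texttt{Cons}, as every argument occurring in it has exactly the type expected.

\begin{proposition}[Basic properties]\label{basic}
This theory is flat, and $\red$ preserves typing.
\end{proposition}
\begin{proof}
Together with $\beta$, the rules form a combinatory reduction system that is left-linear and has no overlaps. Every such system is confluent~\cite{CRS}. The other conditions for flatness are visible above.

For subject reduction, let an instance of a left-hand side have type $T$. By inversion, $T$ is convertible to $\Type$ or to an atom, so $T\ne\Kind$. By validity and \texttt{Conv}, it suffices to give the right-hand side a type convertible to $T$. For the first rule this type is $\Type$. For the second, inversion gives $T\equiv\El{s_2}(b\,v)$ and
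\[
a':\U{s_1},\quad v:\El{s_1}a,\quad f:\Pi x:\El{s_1}a'.\,\El{s_2}(b'\,x),\quad\El{s_3}(\Prod a\,b)\equiv\El{s_3}(\Prod a'\,b').
\]
The last two terms reduce only inside $a,b,a',b'$, so $a\equiv a'$ and $b\equiv b'$ by confluence. Hence $v:\El{s_1}a'$, and $f\,v$ has type $\El{s_2}(b'\,v)\equiv T$.
\end{proof}

The translation is defined on all terms as follows, where $E$ abbreviates $\El{s_1}\tr A$. On ill-typed terms it may produce undeclared constants, which have neither types nor rules.
\begin{align*}
\tr x&=x,\qquad\tr s=\uu s,\\
\tr{\Pi_{s_1,s_2}(A,[x]B)}&=\Prod\tr A\,(\lambda x:E.\tr B),\\
\tr{\lambda_{s_1,s_2}(A,[x]B,[x]M)}&=\abs\tr A\,(\lambda x:E.\tr B)\,(\lambda x:E.\tr M),\\
\tr{@_{s_1,s_2}(A,[x]B,M,N)}&=\app\tr A\,(\lambda x:E.\tr B)\,\tr M\,\tr N.
\end{align*}
The term $\tr M$ contains no application of the framework, so it is normal. For well-formed contexts we put $\tr{-}=-$ and $\tr{\Gamma,x:A}=\tr\Gamma,x:\El s\tr A$, where $\Gamma\vdash A:s$. Corollary~\ref{contexts} will show that this $s$ is unique, and $\tr\Gamma$ is not used before then.

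\begin{lemma}[Preservation of computation]\label{preservation}
We have $\tr{M\{N/x\}}=\tr M\{\tr N/x\}$. If $M\red^*N$ then $\tr M\red^*\tr N$, and therefore $M\equiv N$ implies $\tr M\equiv\tr N$.
\end{lemma}
\begin{proof}
The equation holds by induction on $M$. The translation of a redex with reduct $M\{N/x\}$ rewrites to $(\lambda x:\El{s_1}\tr{A'}.\tr M)\,\tr N$, and then to $\tr M\{\tr N/x\}$. A step in a subterm is simulated in each copy of the translation of that subterm.
\end{proof}

A type of the EPTS may have several representations in \Dedukti. It is convenient not to choose among them.

\begin{definition}[Codes]
The \emph{codes} of a term $A$ are the terms $\El s\tr A$ for arbitrary $s$, together with $\U A$ if $A$ is a sort. A code of $A$ is \emph{legal in $\Gamma$} if $\Gamma\wf$ and it is either $\U A$, or $\El s\tr A$ with $\Gamma\vdash A:s$. A \emph{code of $\Gamma$} is a context obtained by replacing each type in $\Gamma$ with one of its codes.
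\end{definition}

The following table compares the four term formers with their constants. The upper half lists the premises that occur, and the lower half says which of them each rule uses, in order. We write $C$ for $\Pi_{s_1,s_2}(A,[x]B)$, and again $E$ for $\El{s_1}\tr A$.
\[
\begin{array}{llll}
&\text{premise}&\text{argument}&\text{expected type}\\\hline
1&\Gamma\vdash A:s_1&\tr A&\U{s_1}\\
2&\Gamma,x:A\vdash B:s_2\quad&\lambda x:E.\tr B\quad&\Pi x:E.\,\U{s_2}\\
3&\Gamma,x:A\vdash M:B&\lambda x:E.\tr M&\Pi x:E.\,\El{s_2}\tr B\\
4&\Gamma\vdash M:C&\tr M&\El{s_3}\tr C\\
5&\Gamma\vdash N:A&\tr N&\El{s_1}\tr A\\[2ex]
\text{rule}&\text{premises}&\text{constant}&\text{expected type}\\\hline
\textsc{Sort}&\text{none}&\uu{s_1}&\U{s_2}\\
\textsc{Prod}\quad&1,2&\Prod&\U{s_3}\\
\textsc{Abs}&1,2,3&\abs&\El{s_3}\tr C\\
\textsc{App}&1,2,4,5&\app&\El{s_2}\tr{B\{N/x\}}
\end{array}
\]
The constant is declared exactly when the side condition of the rule holds. Applied to the listed arguments, it is the translation of the term in the conclusion. Each expected type is a code of the type in the corresponding premise or conclusion, preceded by $\Pi x:E$ in rows 2 and 3.

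\begin{lemma}[Rules match declarations]\label{table}
Consider any of these four rules.
\begin{enumerate}
\item Each parameter type of the constant, instantiated with the preceding arguments, $\beta$-reduces to its expected type. So does the result type, instantiated with all the arguments.
\item If $\Gamma\wf$ and the preceding premises hold, then the code in the row of a premise is legal in the context of that premise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The types are equal, except in row 3 and in the result of \textsc{App}. There we use $(\lambda x:E.\tr B)\,x\red_\beta\tr B$ and $(\lambda x:E.\tr B)\,\tr N\red_\beta\tr{B\{N/x\}}$.

(2) Premise 1 gives $\Gamma,x:A\wf$, and the codes in rows 1 and 2 need nothing more. For row 3 use premise 2, for row 4 apply \textsc{Prod} to premises 1 and 2, and for row 5 use premise 1.
\end{proof}

\section{Soundness}\label{sec:sound}

To translate a derivation, we must be able to pass between codes of convertible types. The next lemma does this inside the framework, and takes the place of the metatheory of EPTSs.

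\begin{lemma}[Change of code]\label{change}
Let $T,T'$ be codes of $A,A'$, with $A\equiv A'$. If $\Delta\dk t:T$ and $\Delta\dk T':\Type$, then $\Delta\dk t:T'$.
\end{lemma}
\begin{proof}
Both codes are typable, by validity, and it suffices to show $T\equiv T'$. By Lemma~\ref{preservation} and confluence, $\tr A$ and $\tr{A'}$ have a common reduct $w$. If $T=\U A$, then $w=\uu A$. If $T=\El s\tr A$, then $\Delta\dk w:\U s$ by inversion and subject reduction. The same holds for $T'$. Up to symmetry, there are three cases.
\begin{itemize}
\item $T=\U A$ and $T'=\U{A'}$. Then $\uu A=w=\uu{A'}$, so $T=T'$.
\item $T=\El s\tr A$ and $T'=\El{s'}\tr{A'}$. Uniqueness gives $\U s\equiv\U{s'}$. These terms are irreducible, so $s=s'$ and $T\equiv T'$.
\item $T=\El s\tr A$ and $T'=\U{A'}$. Then $\Delta\dk\uu{A'}:\U s$, so $(A',s)\in\mathcal A$ by inversion, and $T\red^*\El s\uu{A'}\red T'$.\qedhere
\end{itemize}
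\end{proof}

\begin{theorem}[Soundness]\label{sound}
Let $\Gamma\vdash M:A$, and let $\Delta$ be a code of $\Gamma$ with $\Delta\wf$. Then $\Delta\dk\tr M:T$ for some code $T$ of $A$, and hence for every code $T$ of $A$ with $\Delta\dk T:\Type$.
\end{theorem}
\begin{proof}
The second claim follows from the first by Lemma~\ref{change}. We prove the first by induction on the derivation, for all $\Delta$. The case \textsc{Var} is immediate.

\textbf{Case Conv.} The IH for $\Gamma\vdash A:s$ gives $\Delta\dk\tr A:\U s$, so $\Delta\dk\El s\tr A:\Type$. The IH for $\Gamma\vdash M:B$ and Lemma~\ref{change} then give $\Delta\dk\tr M:\El s\tr A$.

\textbf{Cases Sort, Prod, Abs, App.} We show that each argument in turn has its instantiated parameter type $S$. As this holds for the preceding arguments, substitution gives $\Delta\dk S:\Type$. By Lemma~\ref{table}(1) and subject reduction, the expected type $S'$ also satisfies $\Delta\dk S':\Type$.

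In rows 1, 4 and 5, the IH says that the argument has type $S'$. In rows 2 and 3 we have $S'=\Pi x:E.T'$, and inversion gives $\Delta,x:E\dk T':\Type$. So the IH applies in $\Delta,x:E$ with the code $T'$, and by \texttt{Abs} the argument again has type $S'$. In either case, \texttt{Conv} gives it type $S$.

Now \texttt{Cons} gives the translated term its instantiated result type. By Lemma~\ref{table}(1), this type reduces to a code of the type in the conclusion. Validity, subject reduction and \texttt{Conv} finish the proof.
\end{proof}

\begin{corollary}[Sorts and contexts]\label{contexts}
If $\Gamma\wf$, then $\tr\Gamma$ is uniquely defined and well-formed, and for each $A$ there is at most one $s$ with $\Gamma\vdash A:s$.
\end{corollary}
\begin{proof}
By induction on the length of $\Gamma$. Suppose that $\tr\Gamma$ is uniquely defined and well-formed, as it is for the empty context. If $\Gamma\vdash A:s$, then $\tr\Gamma\dk\tr A:\U s$ by Theorem~\ref{sound}. By uniqueness this determines $s$, and by \texttt{Cons} and \texttt{Decl} it makes $\tr{\Gamma,x:A}$ well-formed.
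\end{proof}

\section{Conservativity and Adequacy}\label{sec:cons}

For the converse direction, we first carry reductions back to the EPTS, and then typing judgments.

\subsection{The inverse translation}

\begin{definition}[Hidden conversion]
A reduction step is \emph{hidden} if it occurs inside the annotation $S$ of a subterm $\lambda x:S.t$. The equivalence generated by hidden steps is written $\equiv_H$.
\end{definition}

Thus $\equiv_H$ is a congruence contained in $\equiv$, and $S\equiv S'$ implies $\lambda x:S.t\equiv_H\lambda x:S'.t$.

\begin{definition}[Inverse translation]
The partial function $|-|$ is given by the clauses below. A left-hand side is defined when all the calls on its right are.
\begin{gather*}
|x|=x,\qquad|\uu s|=|\U s|=s,\qquad|\El s t|=|t|,\qquad|(\lambda x:S.t)\,v|=|t|\{|v|/x\},\\
\begin{aligned}
|\Prod a\,(\lambda x:S.b)|&=\Pi_{s_1,s_2}(|a|,[x]|b|),\\
|\abs a\,(\lambda x:S.b)\,(\lambda x:S'.t)|&=\lambda_{s_1,s_2}(|a|,[x]|b|,[x]|t|),\\
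|\app a\,(\lambda x:S.b)\,t\,v|&=@_{s_1,s_2}(|a|,[x]|b|,|t|,|v|).
\end{aligned}
\end{gather*}
\end{definition}

This is the function of~\cite{Fel}, extended to $\U s$ and $\El s t$. By induction, $|\tr M|=M$, so $|T|=A$ for every code $T$ of $A$. Annotations are never inspected, so $t\equiv_H\tr M$ also implies $|t|=M$.

\begin{lemma}[Reflection of computation]\label{reflection}
If $|t|$ is defined and $t\red^*t'$, then $|t'|$ is defined and $|t|\red^*|t'|$. If $|t|$ and $|t'|$ are defined and $t\equiv t'$, then $|t|\equiv|t'|$.
\end{lemma}
\begin{proof}
The second claim follows from the first by confluence in \Dedukti. For the first, an induction on $b$ shows that $|b\{v/x\}|=|b|\{|v|/x\}$ whenever $|b|$ and $|v|$ are defined. We now treat a single step, by induction on $t$.

At the root, a $\beta$ step leaves $|t|$ unchanged by this equation, and so does a step $\El{s_2}\uu{s_1}\red\U{s_1}$. A step by the rule for $\mathsf{app}$ yields a term $(\lambda x:S.b)\,v$, and $|t|$ is then an EPTS redex with reduct $|b|\{|v|/x\}=|t'|$.

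Any other step occurs in an annotation, which is ignored, or in a subterm on which $|-|$ is called. In the latter case we use the IH, and the compatibility of $\red^*$ with the term formers and with both arguments of substitution.
\end{proof}

The next lemma is the counterpart of Lemma~\ref{change}. Top sorts need a separate argument, because \textsc{Conv} does not apply to them.

\begin{lemma}[Change of type]\label{retype}
Let $T,T'$ be codes of $A,A'$, with $T\equiv T'$ and $T$ legal in $\Gamma$. If $\Gamma\vdash M:A'$, then $\Gamma\vdash M:A$.
\end{lemma}
\begin{proof}
Lemma~\ref{reflection} gives $A\equiv A'$, so we conclude by \textsc{Conv} if $\Gamma\vdash A:s$ for some $s$. Otherwise, by legality, $A$ is a top sort and $T=\U A$. Then $T'\red^*\U A$ by confluence. A term $\El s t$ can reduce to $\U A$ only if $(A,s)\in\mathcal A$, which is impossible here. Hence $T'=\U A$ and $A'=A$.
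\end{proof}

\subsection{Conservativity}

We allow both the context and the type to vary up to conversion. The judgments produced by inversion can then be passed to the IH as they are.

\begin{theorem}[Conservativity for normal terms]\label{conservative}
Let $T$ be a code of $A$ that is legal in $\Gamma$, and let $\Delta$ be pointwise convertible to a code of $\Gamma$. If $t$ is normal and has in $\Delta$ a type convertible to $T$, then $t\equiv_H\tr M$ for some $M$ with $\Gamma\vdash M:A$.
\end{theorem}
\begin{proof}
By induction on the size of $t$. By Lemma~\ref{retype}, it suffices to find $M$ and $A'$ such that $t\equiv_H\tr M$, $\Gamma\vdash M:A'$, and $T$ is convertible to a code of $A'$.

All types in $\Delta$ lie in $\D_0$. So by Lemma~\ref{shape} and separation, $t$ is a variable or has the form $c[\vec t\,]$ with $c$ object-level. For the same reason, a normal term whose type in $\Delta$ is convertible to a product is an abstraction.

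\textbf{Case $t=x$.} Take $M=x$ and let $A'$ be its type in $\Gamma$. Inversion gives the condition on $T$.

\textbf{Case $t=c[\vec t\,]$.} As $c$ is declared, the side condition of its rule holds. We go through the rows of this rule in order. For each, we construct an EPTS term that satisfies the premise, such that the corresponding $t_i$ is $\equiv_H$ to the listed argument.

Suppose this is done for the preceding rows. By inversion, $t_i$ has its parameter type instantiated with $t_1,\dots,t_{i-1}$. These terms are convertible to the listed arguments, so by Lemma~\ref{table}(1) this type is convertible to the expected type. The code $T'$ in that row is legal by Lemma~\ref{table}(2).

In rows 1, 4 and 5, we apply the IH to $t_i$. In rows 2 and 3 the expected type is $\Pi x:E.T'$, so $t_i=\lambda x:S.b$. By inversion and injectivity, $S\equiv E$, and $b$ has in $\Delta,x:S$ a type convertible to $T'$. The context $\Delta,x:S$ is pointwise convertible to a code of the context of the premise. So the IH gives a term $N$ that satisfies the premise, with $b\equiv_H\tr N$. It follows that $t_i\equiv_H\lambda x:E.\tr N$.

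With all its premises established, the rule gives a judgment $\Gamma\vdash M:A'$ with $t\equiv_H\tr M$. By inversion, $T$ is convertible to the result type of $c$ instantiated with $\vec t$, and hence, by Lemma~\ref{table}(1), to a code of $A'$.
\end{proof}

\subsection{Adequacy}

It remains to collect these results into the theorem of~\cite{Fel}.

\begin{theorem}[Computational adequacy]\label{adequacy}
In a functional EPTS, let $\Gamma\vdash A\ \mathit{type}$. Put $T=\U A$ if $A$ is a top sort, and otherwise $T=\El s\tr A$, where $\Gamma\vdash A:s$.
\begin{enumerate}
\item The maps $\tr-$ and $|-|$ induce mutually inverse bijections
\[
\{M\mid\Gamma\vdash M:A\}\ \simeq\ \{t\mid t\text{ is $\beta$-normal and }\tr\Gamma\dk t:T\}/{\equiv_H}.
\]
\item For all $M,N$, we have $\tr{M\{N/x\}}=\tr M\{\tr N/x\}$.
\item For all $M,N$, we have $M\red^*N$ if and only if $\tr M\red^*\tr N$.
\item Every $t$ with $\tr\Gamma\dk t:T$ has a $\beta$-normal form $t'$, and $\tr\Gamma\dk t':T$. In particular, $\Gamma\vdash|t'|:A$.
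\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{contexts}, $T$ is uniquely defined and $\tr\Gamma$ is a well-formed code of $\Gamma$. The code $T$ is legal in $\Gamma$. Moreover $\tr\Gamma\dk T:\Type$, by \texttt{Cons} and, if $A$ is not a top sort, Theorem~\ref{sound}.

(1) Translations are normal, so by Theorem~\ref{sound} the map $\tr-$ sends the left-hand set into the right-hand one. By Theorem~\ref{conservative}, it reaches every class. As $|-|$ has the constant value $M$ on the class of $\tr M$, it is well defined on classes and inverse to $\tr-$.

(2) and (3) follow from Lemmas~\ref{preservation} and~\ref{reflection}, since $|\tr M|=M$.

(4) The theory is flat and $\tr\Gamma$ is a $\D$-context. Apply Theorem~\ref{norm}, subject reduction and (1).
\end{proof}

\section{Conclusion}

Computational adequacy follows from the structural properties of \Dedukti{} by elementary inductions on terms, derivations and the depth of types. We have only shown that $\beta$-normal forms exist, which is what the theorem asserts. The criterion of~\cite{Fel} for strong normalization of $\beta$ in arity-preserving theories is a separate result, which we neither use nor reprove.

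Several properties of EPTSs that the earlier proof takes as input now come out as consequences. Uniqueness of sorts is Corollary~\ref{contexts}. For confluence, if $M\equiv N$ then $\tr M$ and $\tr N$ have a common reduct $w$, and both $M$ and $N$ reduce to $|w|$. For subject reduction, let $\Gamma\vdash M:A$ and $M\red N$ in the setting of Theorem~\ref{adequacy}. Then $\tr N$ is a normal term of type $T$, so $\Gamma\vdash N:A$. It would be interesting to see how much of the metatheory of richer systems, such as those with inductive types, can be obtained from their encodings in the same way.

\end{document}
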